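\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\pf{\noindent{\bf Proof. }}
\def\Z{\mathbb Z}
\def\LL{\mathcal L}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\cT{\mathcal T}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\fh{\mathfrak h}
\def\ba{\mathbf a}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\one{\mathbf 1}
\def\sch{\operatorname{sch}}
\def\la{\langle}
\def\ra{\rangle}
\def\hq{q^{1/2}}

\begin{document}
\title[Derived Weyl modules over affine Lie superalgebras]{Derived Weyl modules and BGG reciprocity at level zero for twisted affine Lie superalgebras}
\author{Claude}
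\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graded integrable modules over a parahoric subalgebra of an affine Lie superalgebra; zero-level integrable modules are built from these. For all four twisted families and for $B(m,n)^{(1)}$, in every rank, we prove a BGG reciprocity for the Euler characters of derived Weyl modules and a product formula for the derived Cartan determinants. In types $A(2m,2n-1)^{(2)}$ and $B(m,n)^{(1)}$, each Euler character is an explicit multiple of an orthogonal polynomial from a six-parameter family that contains the Koornwinder polynomials. All of this comes from the evaluation of one Gram determinant.
\end{abstract}
\maketitle

\section{introduction}
Integrable modules of level zero have been studied for four decades. The simple ones with finite dimensional weight spaces are treated in \cite{C}, \cite{CP} for affine Lie algebras and in \cite{EZ}, \cite{WZ} for untwisted affine Lie superalgebras. For the twisted types
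\[A(2m,2n-1)^{(2)},\quad A(2m-1,2n-1)^{(2)},\quad A(2m,2n)^{(4)},\quad D(m+1,n)^{(2)},\]
Kiamehr, Eswara Rao and Yousofzadeh \cite{KEY} show that they are parabolically induced from the subalgebra $\bigoplus_k\LL^{k\delta}$. Zero-level integrable modules are not completely reducible, so the next problem is to understand their extensions and the universal highest weight modules, that is, the Weyl modules.

For an affine Lie algebra this problem is solved on a maximal parahoric subalgebra. The global Weyl modules have characters $P_\nu/\la P_\nu,P_\nu\ra$, where $P_\nu$ is a Macdonald polynomial at $t=0$, and the projective modules obey a BGG reciprocity; see \cite{BCM}, \cite{BBCKL}, \cite{CI}. For a general graded Lie algebra, Khoroshkin \cite{Kh} replaces Weyl modules by complexes whose Euler characters arise from a Gram--Schmidt process. That step is formal. The substance of the theory lies in two further facts: the polynomials attached to \emph{incomparable} weights are orthogonal, and their norms are products.

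In this work we establish counterparts of both facts for the four twisted families and for $B(m,n)^{(1)}$, for all $m,n\geq1$. We choose a parahoric subalgebra $\fp$ and an order on weights in which the two kinds of coordinates are interlaced. To each dominant weight $\nu$ we attach a complex of projective $\fp$-modules whose zeroth homology is the global Weyl module. If $\chi_\nu$ is its Euler supercharacter and $\mathbb P(\kappa)$ is the projective cover of the simple module $V(\kappa)$, then Theorem~\ref{main} gives
\[\sch\mathbb P(\kappa)=\sum_\nu\,[P_\nu:V(\kappa)]\,\chi_\nu .\]
It also shows that, on every finite saturated set $S$ of weights, the Euler form of the simple modules has determinant $\prod_{\nu\in S}\varphi h_\nu$. Here $\varphi$ is the contribution of the imaginary roots and $h_\nu$ is the explicit product (\ref{h}). In types $A(2m,2n-1)^{(2)}$ and $B(m,n)^{(1)}$ we get $\chi_\nu=P_\nu/(\varphi h_\nu)$.

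The superdenominators of these algebras are specializations of a weight function in two sets of variables with parameters $q,\tau,a,b,c,d$. We evaluate its Gram determinants for all values of the parameters (Theorem~\ref{gram}) and read off the orthogonality from the answer (Theorem~\ref{orth}). The norm formula of van Diejen \cite{vD} and Sahi \cite{Sa} for the Koornwinder polynomials \cite{Ko} is a special case.

Several earlier works are close to ours. Gruson and Serganova \cite{GS} prove a BGG reciprocity with Euler characteristics for finite dimensional supergroups, and our order is modelled on their choice of Borel subalgebra. Weyl modules for Lie superalgebras are introduced in \cite{CLS}, and those of $\mathfrak{osp}(1|2)$ are related to Macdonald polynomials in \cite{FM}. Self-adjoint difference operators are obtained from degenerations of $D(2,1;\alpha)^{(1)}$ and $\widehat{\mathfrak{sl}}(n|n)$ in \cite{AMS}, \cite{AKMS}. Interlaced orders occur in type $A$ in \cite{Kn}, \cite{Sh}. Weight functions like ours appear in Gustafson's double integrals \cite{G1}, and in two variables in \cite{GR}. Our half-shift operators are two-set versions of those of Rains \cite{R}. The plan of combining a contiguous relation with a degenerate value of the parameters goes back to Gustafson's evaluations \cite{G1}, \cite{G2}.

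Our results have two limits. They concern Euler characters, and we do not determine the individual homology groups, which need not vanish in positive degree (Remark~\ref{example}). Moreover, in types $A(2m-1,2n-1)^{(2)}$, $A(2m,2n)^{(4)}$ and $D(m+1,n)^{(2)}$ our order is only a preorder. Within one of its equivalence classes we compute the determinant of the Euler form but do not diagonalize the form.

The paper is arranged as follows. Section~2 sets up the weight function, the order and the products $h_\nu$. Section~3 evaluates the Gram determinants and identifies the superdenominators. Section~4 constructs the derived Weyl modules and proves the main theorem.

\section{Preliminaries}
\subsection{Conventions}
We fix $0<q<1$ and write
\[(u_1,\dots,u_k)_\infty:=\prod_{i=1}^k\prod_{j\geq0}(1-q^ju_i).\]
An exponent $\pm$ stands for all choices of signs; e.g., $(ux^{\pm1})_\infty=(ux,u/x)_\infty$. The set $\Z^2$ is ordered componentwise. Empty products and empty determinants equal $1$.

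\subsection{The weight function}
Fix $M,N\geq0$, variables $x_1,\dots,x_M$, $y_1,\dots,y_N$, a number $0<\tau<1$ and $p\in\{2,3,4\}$. Let $\ba=(a,b,c,d)$ consist of complex numbers of modulus less than $1$, and put $\omega:=abcd$. The first $p$ entries of $\ba$ are said to be \emph{attached to $x$}, and the others are \emph{attached to $y$}. Set
\[\Delta^x:=\prod_{i}\frac{(x_i^{\pm2})_\infty}{\prod_{\alpha\text{ attached to }x}(\alpha x_i^{\pm1})_\infty}\ \prod_{i<i'}(x_i^{\pm1}x_{i'}^{\pm1})_\infty,\]
define $\Delta^y$ in the same way, and put
\begin{equation}\label{weight}
\Delta_\ba:=\frac{\Delta^x\,\Delta^y}{\prod_{i,j}(\tau x_i^{\pm1}y_j^{\pm1})_\infty}.
\end{equation}
Let $W$ be the Weyl group of type $C_M\times C_N$, which permutes and inverts the variables of each set, and let $\cP$ be the space of $W$-invariant Laurent polynomials. For $F,G\in\cP$ define
\[\la F,G\ra_\ba:=\frac1{|W|}\int FG\,\Delta_\ba ,\]
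where the integral is over the unit torus with its normalized Haar measure. This bilinear form is holomorphic in $\ba$. For real $\ba$ it is positive definite on real polynomials.

\subsection{Saturated sets}
Let $\Lambda$ be the set of pairs $\nu=(\lambda,\mu)$ of \emph{increasing} integer sequences
\[0\leq\lambda_1\leq\dots\leq\lambda_M,\qquad 0\leq\mu_1\leq\dots\leq\mu_N,\]
and put $\lambda_0=\mu_0=0$. The sums $m_\nu$ over the $W$-orbits of the monomials $x^\lambda y^\mu$ form a basis of $\cP$. For a point $Q=(i,j)$ of the rectangle $\cR:=\{0,\dots,M\}\times\{0,\dots,N\}$, define a linear function on $\Z^{M+N}$ by
\[\sigma_Q(\lambda,\mu):=\sum_{i'>i}\lambda_{i'}+\sum_{j'>j}\mu_{j'} .\]
We write $|\nu|:=\sigma_{(0,0)}(\nu)$, and $\kappa\leq\nu$ if $\sigma_Q(\kappa)\leq\sigma_Q(\nu)$ for all $Q\in\cR$.

\begin{deft}
Put $\rho:=p/2-1$. A point $(i,j)\in\cR$ is a \emph{cut} if one of the following holds:
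\begin{itemize}
\item $(i,j)=(0,0)$ or $|i-j-\rho|\leq\frac12$;
\item $j=N$ and $i-j>\rho$;
\item $i=M$ and $i-j<\rho$.
\end{itemize}
We write $\kappa\preceq\nu$ if $\sigma_Q(\kappa)\leq\sigma_Q(\nu)$ for all cuts $Q$. The associated equivalence relation is denoted by $\sim$, and $\kappa\prec\nu$ means that $\kappa\preceq\nu$ and $\kappa\not\sim\nu$. A finite set $S\subseteq\Lambda$ is \emph{saturated} if $\kappa\preceq\nu\in S$ implies $\kappa\in S$.
\end{deft}

The cuts form a chain from $(0,0)$ to $(M,N)$ whose steps are $(1,0)$, $(0,1)$ or $(1,1)$. For $p=3$ the step $(1,1)$ does not occur, so $\preceq$ is a partial order. For $p=2$ an equivalence class is determined by the sums $\lambda_i+\mu_i$ for $i\leq\min(M,N)$ together with the remaining entries. Every row and every column of $\cR$ contains a cut, so $\kappa<\nu$ implies $\kappa\prec\nu$. For saturated $S$ we set
\[\cP_S:=\operatorname{span}\{m_\nu\mid\nu\in S\},\qquad G_S(\ba):=\det\big(\la m_\nu,m_\kappa\ra_\ba\big)_{\nu,\kappa\in S}.\]

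\subsection{The products $h_\nu$}
Fix $\nu=(\lambda,\mu)\in\Lambda$. For $Q=(i,j)\in\cR\setminus\{(0,0)\}$ put
\[s_Q:=\tau^{i+j-1}q^{\lambda_i+\mu_j},\]
and let $\cD_\theta$ be the set of these points with $i-j=\theta$. For two entries $\alpha,\beta$ of $\ba$, let $\theta(\alpha,\beta)$ be $1$, $0$ or $-1$ according as both, one or none of them are attached to $x$. Thus $\theta(a,b)=1$ and $\theta(c,d)=p-3$.

For $r\geq1$ put $Z_r:=(\lceil r/2\rceil,\lfloor r/2\rfloor)$. This point lies in $\cR$ exactly when $r\leq L:=\min(2M,2N+1)$, and then we write $s_r:=s_{Z_r}$. Let $\cT_r:=\cD_{p-3}$ for odd $r$ and $\cT_r:=\cD_{p-2}$ for even $r$. Define
\begin{align*}
\Theta&:=\prod_{i=N+2}^{M}\frac1{(q^{\lambda_i-\lambda_{i-1}+1})_\infty}\ \prod_{j=M+1}^{N}\frac1{(q^{\mu_j-\mu_{j-1}+1})_\infty},\\
E&:=\prod_{\{\alpha,\beta\}}\ \prod_{Q\in\cD_{\theta(\alpha,\beta)}}(\alpha\beta s_Q)_\infty\ \prod_{Q\in\cD_1}(qs_Q)_\infty\prod_{Q\in\cT_1,\ Q\geq Z_1}(\omega s_Q/q)_\infty,
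\end{align*}
where $\{\alpha,\beta\}$ runs over the six pairs of entries of $\ba$. For $1\leq r\leq L$ define
\begin{align*}
\Gamma_r:={}&\frac{\displaystyle\prod_{r<u\leq L,\ u-r\text{ even}}(s_u/s_r,\ qs_u/s_r)_\infty}{\displaystyle\prod_{r<u\leq L,\ u-r\text{ odd}}(\tau s_u/s_r,\ qs_u/(\tau s_r))_\infty}\\
&\times\frac{\displaystyle\prod_{Q\in\cT_r,\ Q\geq Z_r}(\omega s_Qs_r/q,\ \omega s_Qs_r)_\infty}{\displaystyle\prod_{Q\in\cT_{r+1},\ Q\geq Z_{r+1}}(\tau\omega s_Qs_r/q)_\infty\prod_{Q\in\cT_{r+1},\ Q>Z_r,\ Q\neq Z_{r+1}}(\omega s_Qs_r/\tau)_\infty}.
\end{align*}
Finally, set
\begin{equation}\label{h}
h_\nu(\ba):=\Theta\,\Gamma_1\cdots\Gamma_L/E .
\end{equation}
We have $s_Q\leq1$, and $s_u/s_r\leq\tau$ for $u>r$. Hence $h_\nu$ is holomorphic and nonzero on the part of the unit polydisc where $|cd|<q\tau$.

\subsection{Reduced data}\label{reduced}
Suppose $M\geq1$. We delete $x_1$ and interchange the two sets of variables. This gives the \emph{reduced data}, marked by a prime:
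\[x':=y,\quad y':=(x_2,\dots,x_M),\quad p':=6-p,\quad \ba':=(\tau a,\tau b,d,c).\]
If $\nu=(\lambda,\mu)$ has $\lambda_1=0$, put $\nu':=(\mu,(\lambda_2,\dots,\lambda_M))$. If $\lambda_1>0$, let $\nu-\one$ be obtained by subtracting $1$ from $\lambda_1,\dots,\lambda_M$. For saturated $S$ put
\[S':=\{\nu'\mid\nu\in S,\ \lambda_1=0\},\qquad S'':=\{\nu-\one\mid\nu\in S,\ \lambda_1>0\}.\]
The set $S''$ is saturated. So is $S'$, for the reduced data. Indeed $\rho'=1-\rho$, so the map $(i,j)\mapsto(j,i-1)$ matches the cuts $>(1,0)$ with the nonzero cuts of the reduced data. The remaining cuts are $(0,0)$ and possibly $(1,0)$, and both give the function $|\nu|$ when $\lambda_1=0$. We also put
\[C:=(q)_\infty\prod_{\gamma\in\{c,d\}\text{ attached to }x}(a\gamma,b\gamma)_\infty .\]

\section{Gram determinants}
\subsection{A contiguous relation}
Let $\theta\in\{1,p-3\}$. Let $f$ and $g$ be polynomials with constant term $1$ and of degrees at most $1+\theta$ and $1-\theta$, and let $\zeta$ be the product of their coefficients in these degrees. Write $z=(x,y)$ and set
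\[B(z):=\frac{\prod_if(x_i)\,\prod_jg(y_j)\,\prod_{i,j}(1-\tau x_iy_j)}{\prod_{i\leq i'}(1-x_ix_{i'})\,\prod_{j\leq j'}(1-y_jy_{j'})},\qquad
DF:=\sum_{\varepsilon\in\{\pm1\}^{M+N}}B(z^\varepsilon)F(\hq z^\varepsilon).\]
For $F\in\cP$, the function $B(z)F(\hq z)$ is symmetric in each set of variables and is a Laurent polynomial divided by the Weyl denominator of $W$. So $DF$, being a multiple of its $W$-average, lies in $\cP$.

\begin{lem}\label{triangular}
If $S$ is saturated, then $D\cP_S\subseteq\cP_S$ and
\[\det(D|_{\cP_S})=\prod_{\nu\in S}\Big(q^{-|\nu|/2}\prod_{Q\in\cD_\theta}(1-\zeta s_Q)\Big).\]
\end{lem}
\pf We complete the chain of cuts to a path $Q_0,\dots,Q_{M+N}$ with unit steps. In each step $(1,1)$ we insert a middle point, chosen on $\cD_\theta$ if $\theta\neq\rho$. Every point $(i,j)$ of this path satisfies
\begin{equation}\label{admissible}
|i-j-\theta|\leq1,\quad\text{or}\quad j=N\text{ and }i-j>\theta,\quad\text{or}\quad i=M\text{ and }i-j<\theta.
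\end{equation}
The path contains $\cD_\theta$, because a point of $\cD_\theta$ is the only solution of (\ref{admissible}) with its value of $i+j$.

Order the variables along the path. Thus, if $Q_l=(i,j)$, we put $z_l:=x_i$ and $e_l:=1$ when the $l$-th step is $(1,0)$, and $z_l:=y_j$ and $e_l:=-1$ otherwise. Expand $B(z^\varepsilon)$ as a monomial $z^\gamma$ times a power series in $1/z_1$ and the $z_l/z_{l+1}$. A factor $1-{\rm const}\cdot z^\beta$ of the numerator contributes $\max(0,\sigma_{Q_l}(\beta))$ to $\sigma_{Q_l}(\gamma)$, and a factor of the denominator contributes the negative of this.

Fix $l$ and write $Q_l=(i,j)$. Let $k$ be the number of indices $l'>l$ with $\varepsilon_{l'}=1$, and let $w_l$ be the sum of $e_{l'}$ over these indices. The factors in two variables contribute $-(w_l^2-k)-w_l(i-j)$. The factors $1-z_{l'}^{\pm2}$ contribute $-2k$, and $f,g$ contribute $k+\theta w_l$. Hence
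\[\sigma_{Q_l}(\gamma)=-w_l(w_l-u_l),\qquad u_l:=\theta-(i-j).\]
This is at most $0$ by (\ref{admissible}), since $w_l\geq0$ if $j=N$ and $w_l\leq0$ if $i=M$. So every monomial $z^\kappa$ of $Dm_\nu$ satisfies $\sigma_{Q_l}(\kappa)\leq\sigma_{Q_l}(\nu)$ for all $l$. Therefore $D$ preserves $\cP_S$ and is triangular on it.

Only the signs $\varepsilon$ with $\gamma=0$, that is, with $w_l\in\{0,u_l\}$ for all $l$, contribute to the coefficient of $z^\nu$. We have $u_{l-1}-u_l=e_l$, while $w_{l-1}-w_l$ is $e_l$ or $0$ according as $\varepsilon_l$ is $1$ or $-1$. It follows that, when $u_l\neq0$, the signs adjacent to $Q_l$ are $-1$ if $w_l=0$ and $1$ if $w_l=u_l$. Also $w_{M+N}=0$. Split the path at the points of $\cD_\theta$. Then $\gamma=0$ exactly when $\varepsilon$ is constant on each piece and equals $-1$ after the last point of $\cD_\theta$.

The piece ending at $Q=(i,j)\in\cD_\theta$ consists of $x_i$ and $y_j$, a variable with index $0$ being omitted. The choice $\varepsilon=(-1,\dots,-1)$ contributes $q^{-|\nu|/2}$. Changing the sign on this piece multiplies the leading coefficient of $B(z^\varepsilon)$ by $-\zeta\tau^{i+j-1}$. It multiplies the coefficient of $z^\nu$ in $m_\nu(\hq z^\varepsilon)$ by $q^{\lambda_i+\mu_j}$. So the diagonal entry of $D$ at $\nu$ is $q^{-|\nu|/2}\prod_{Q\in\cD_\theta}(1-\zeta s_Q)$.\qed

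\medskip
Let $D_1$ be the operator with $f(t)=(1-at)(1-bt)$ and $g=1$; it has $\theta=1$ and $\zeta=ab$. Let $D_2$ be the operator for which $f$ (resp.\ $g$) is the product of $1-\gamma t$ over the $\gamma\in\{c,d\}$ attached to $x$ (resp.\ $y$); it has $\theta=p-3$ and $\zeta=cd$. Put
\[\bu:=(a,b,\hq c,\hq d),\qquad \bv:=(\hq a,\hq b,c,d).\]

\begin{Pro}\label{contiguous}
For $F,G\in\cP$ we have $\la D_1F,G\ra_\bu=\la F,D_2G\ra_\bv$. Consequently, for saturated $S$,
\[G_S(\bu)\prod_{\nu\in S}\prod_{Q\in\cD_1}(1-abs_Q)=G_S(\bv)\prod_{\nu\in S}\prod_{Q\in\cD_{p-3}}(1-cds_Q).\]
\end{Pro}
\pf Let $B_1,B_2$ be the coefficients of $D_1,D_2$, and put $\Phi_1:=B_1\Delta_\bu$ and $\Phi_2:=B_2\Delta_\bv$. By $W$-invariance, the two sides of the first identity are the same multiple of
\[\int\Phi_1(z)F(\hq z)G(z)\qquad\text{and}\qquad\int\Phi_2(z)F(z)G(\hq z).\]
We claim that the substitution $z_l\mapsto q^{-1/2}/z_l$, for all $l$, takes $\Phi_1$ to $\Phi_2$. The factors of $\Phi_1$ and $\Phi_2$ not involving $a,b,c,d$ agree. They are built from the invariant expressions
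\[(qz_lz_{l'},\ 1/(z_lz_{l'}))_\infty,\qquad (q\tau z_lz_{l'},\ \tau/(z_lz_{l'}))_\infty\]
and from functions of the ratios $z_l/z_{l'}$ that are invariant under inversion. For a variable $t$, the substitution takes
\[(qat,\ a/t)_\infty\ \text{ to }\ (\hq at^{\pm1})_\infty,\qquad (\hq ct^{\pm1})_\infty\ \text{ to }\ (qct,\ c/t)_\infty,\]
and similarly for $b$ and $d$. This proves the claim.

The substitution also takes $F(\hq z)G(z)$ to $F(z)G(\hq z)$. Moreover, $\Phi_1$ has no poles on the tori $|z_1|=\dots=|z_{M+N}|=R$ with $1\leq R\leq q^{-1/2}$. So the two integrals are equal. Taking determinants on $\cP_S$ and using Lemma~\ref{triangular} gives the second identity.\qed

\subsection{The limit $ab\to1$}
\begin{Pro}\label{limit}
Suppose that $M\geq1$, that $c,d$ are real and that $0<\psi<\pi$. Put $a=re^{i\psi}$ and $b=re^{-i\psi}$. For saturated $S$,
\[\lim_{r\to1^-}(ab)_\infty^{|S'|}\,G_S(\ba)=C^{-|S'|}\,G'_{S'}(\ba')\,G_{S''}(qa,qb,c,d),\]
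where the right side is evaluated at $r=1$.
\end{Pro}
\pf Put $X_i:=x_i+x_i^{-1}$, $\xi:=a+a^{-1}$, $\xi_0:=2\cos\psi$ and $\Pi:=\prod_i(X_i-\xi_0)$. On the torus,
\begin{equation}\label{split}
\Delta_\ba=\frac{\Delta_{(qa,qb,c,d)}}{\prod_ir^2|X_i-\xi|^2},\qquad \Delta_{(qa,qb,c,d)}=V(X)^2\,\Psi_r .
\end{equation}
Here $V$ is the Vandermonde determinant, and $\Psi_r$ is continuous and converges uniformly as $r\to1$. We have $|\xi-\xi_0|=O(1-r)$ and $|{\rm Im}\,\xi|=(r^{-1}-r)\sin\psi$, so $|X_i-\xi_0|/|X_i-\xi|$ is bounded. Also $\int|X_i-\xi|^{-1}=O(|\log(1-r)|)$. For $F,G\in\cP$ it follows that
\begin{equation}\label{two}
\la\Pi F,\Pi G\ra_\ba\to\la F,G\ra_{(qa,qb,c,d)},\qquad \la\Pi F,G\ra_\ba=O(|\log(1-r)|^M),
\end{equation}
the first by dominated convergence.

Next we show that
\begin{equation}\label{three}
(ab)_\infty\la F,G\ra_\ba\to C^{-1}\big\la F|_{x_1=e^{i\psi}},\,G|_{x_1=e^{i\psi}}\big\ra'_{\ba'} .
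\end{equation}
By partial fractions,
\[\frac{V(X)}{\prod_i(X_i-\xi)}=\sum_i\pm\frac{V(X_1,\dots,\widehat{X_i},\dots,X_M)}{X_i-\xi}.\]
Insert the squared modulus of this sum into (\ref{split}). The cross terms have integrals $O(\log^2(1-r))$, and they disappear after multiplication by $(ab)_\infty=O(1-r)$. The $M$ diagonal terms contribute equally. In the first of them, the Poisson kernel $(1-r^2)/|1-bx_1|^2$ and its mirror image give the weak limit
\[(ab)_\infty\frac{(x_1^{\pm2})_\infty}{(ax_1^{\pm1},bx_1^{\pm1})_\infty}\ \longrightarrow\ \frac{\delta_{e^{i\psi}}+\delta_{e^{-i\psi}}}{(q)_\infty}.\]
At $x_1=a=1/b$, the factor $(x_1^{\pm1}x_i^{\pm1})_\infty$ cancels $(ax_i^{\pm1},bx_i^{\pm1})_\infty$, and $(\tau x_1^{\pm1}y_j^{\pm1})_\infty$ becomes $(\tau ay_j^{\pm1},\tau by_j^{\pm1})_\infty$. For $\gamma\in\{c,d\}$ attached to $x$, the factor $(\gamma x_1^{\pm1})_\infty$ becomes $(a\gamma,b\gamma)_\infty$. Since $|W|=2M|W'|$, we obtain (\ref{three}).

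Now take the elements $m_\nu$ with $\nu\in S$ and $\lambda_1=0$, together with $\Pi m_\kappa$ for $\kappa\in S''$. They form a basis of $\cP_S$ that is unitriangular, for the order $\leq$, with respect to the monomial basis. Multiply the elements of the first kind by $(ab)_\infty^{1/2}$. By (\ref{two}) and (\ref{three}), the Gram matrix then tends to a block diagonal matrix whose second block has determinant $G_{S''}(qa,qb,c,d)$. For $\lambda_1=0$, the polynomial $m_\nu|_{x_1=e^{i\psi}}$ is $m_{\nu'}$ plus terms that are smaller for $\leq$. So the first block has determinant $C^{-|S'|}G'_{S'}(\ba')$.\qed

\medskip
The products $h_\nu$ obey the same rules as the determinants.

\begin{lem}\label{rules}
Let $\nu=(\lambda,\mu)\in\Lambda$ and $M\geq1$.
\begin{itemize}
\item[(i)] $h_\nu(\bu)\prod_{Q\in\cD_1}(1-abs_Q)=h_\nu(\bv)\prod_{Q\in\cD_{p-3}}(1-cds_Q)$.
\item[(ii)] If $\lambda_1>0$, then $h_\nu(\ba)=h_{\nu-\one}(qa,qb,c,d)$ at $ab=1$.
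\item[(iii)] If $\lambda_1=0$, then $(ab)_\infty h_\nu(\ba)=C^{-1}h'_{\nu'}(\ba')$ at $ab=1$.
\end{itemize}
\end{lem}
\pf (i) The product $\omega$ and the four products $ac,ad,bc,bd$ take the same values at $\bu$ and $\bv$. Only the factors of $E$ indexed by $\{a,b\}$ and $\{c,d\}$ differ, and they give the stated ratio.

(ii) Here $\omega=cd$. The passage to the right side replaces $\omega$ by $q^2\omega$, and $s_Q$ by $s_Q/q$ for all $Q\geq Z_1$. This fixes $\Theta$, all $\Gamma_r$ and the factors of $E$ indexed by the four mixed pairs. It interchanges $(abs_Q)_\infty$ and $(qs_Q)_\infty$ for $Q\in\cD_1$. It also interchanges $(cds_Q)_\infty$ and $(\omega s_Q/q)_\infty$ for $Q\in\cT_1$ with $Q\geq Z_1$. The only other possible factor is $(cds_{(0,1)})_\infty$, which does not change.

(iii) Here $\omega=cd$, $s_1=1$ and $\omega'=\tau^2\omega$. The map $Q=(i,j)\mapsto Q'=(j,i-1)$, on the points $Q>Z_1$, satisfies $s'_{Q'}=s_Q/\tau$. It takes $Z_{r+1}$ to $Z'_r$, $\cD_\theta$ to $\cD'_{1-\theta}$ and $\cT_{r+1}$ to $\cT'_r$. Hence $\Theta'=\Theta$ and $\Gamma'_r=\Gamma_{r+1}$.

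The factors of $E$ and $E'$ indexed by the four mixed pairs agree, except for those of $E$ with $Q=Z_1$. These, together with $(qs_1)_\infty$, make up $C$. The remaining part of $E$ is $(ab)_\infty$ times
\[\prod_{Q\in\cD_1,\,Q>Z_1}(s_Q,qs_Q)_\infty\prod_{Q\in\cT_1}(\omega s_Q)_\infty\prod_{Q\in\cT_1,\,Q\geq Z_1}(\omega s_Q/q)_\infty,\]
and the remaining part of $E'$ is
\[\prod_{Q\in\cD_0}(\tau s_Q,qs_Q/\tau)_\infty\prod_{Q\in\cT_2,\,Q>Z_1}(\omega s_Q/\tau)_\infty\prod_{Q\in\cT_2,\,Q\geq Z_2}(\tau\omega s_Q/q)_\infty .\]
These are the numerator and the denominator of $\Gamma_1$, except that for $p=2$ and $N\geq1$ each has one extra factor. The extra factors belong to $Q=(0,1)$ and $Q=Z_2$ respectively, and both equal $(\omega q^{\mu_1})_\infty$.\qed

\subsection{The determinant and the orthogonal polynomials}
\begin{Thm}\label{gram}
For all $M,N\geq0$, all $p\in\{2,3,4\}$ and every saturated set $S$,
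\[G_S(\ba)=\prod_{\nu\in S}h_\nu(\ba)\]
as meromorphic functions of $\ba$ on the unit polydisc.
\end{Thm}
\pf We use induction on $M+N$, the case $M=N=0$ being clear. For a given value of $M+N$ there are two cases.

\medskip
\noindent$\bullet$ {\bf $M\geq1$:} We use a second induction, on $|S|$. A nonempty $S$ contains $0$, so $|S''|<|S|$. Put $H:=G_S/\prod_{\nu\in S}h_\nu$, which is holomorphic where $|cd|<q\tau$. Proposition~\ref{contiguous} and Lemma~\ref{rules}(i) give $H(\bu)=H(\bv)$. By iteration,
\[H(q^{k/2}a,q^{k/2}b,c,d)=H(a,b,q^{k/2}c,q^{k/2}d)\qquad(k\geq1).\]
Take $c,d$ real, $a=re^{i\psi}$ and $b=re^{-i\psi}$ with $0<\psi<\pi$, and let $r\to1^-$. By Proposition~\ref{limit}, Lemma~\ref{rules}(ii),(iii) and the two induction hypotheses, the right side tends to $1$. So the holomorphic function $t\mapsto H(te^{i\psi},te^{-i\psi},c,d)$ on the unit disc equals $1$ at all points $t=q^{k/2}$. Hence it is constant. Thus $H=1$ whenever $b=\bar a$ and $c,d$ are real and small, and therefore $H=1$ identically.

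\medskip
\noindent$\bullet$ {\bf $M=0$:} After interchanging the two sets of variables, $\Delta_\ba$ becomes the weight function for the data $(N,0)$, $6-p$ and $(0,0,d,c)$. For both sets of data, all points of the rectangle are cuts. For both, (\ref{h}) is $\prod_{j=1}^N(q^{\mu_j-\mu_{j-1}+1})_\infty^{-1}$, divided by $(cdq^{\mu_1})_\infty$ if $p=2$. So the first case applies.\qed

\medskip
Now let $\ba$ be real. For $\nu\in\Lambda$, let $P_\nu$ be the unique polynomial
\[P_\nu\in m_\nu+\operatorname{span}\{m_\kappa\mid\kappa\prec\nu\}\]
that is orthogonal to all $m_\kappa$ with $\kappa\prec\nu$.

\begin{Thm}\label{orth}
We have $\la P_\nu,P_\kappa\ra_\ba=0$ unless $\nu\sim\kappa$. For each equivalence class $I$,
\[\det\big(\la P_\nu,P_\kappa\ra_\ba\big)_{\nu,\kappa\in I}=\prod_{\nu\in I}h_\nu(\ba).\]
In particular, for $p=3$ the $P_\nu$ form an orthogonal basis of $\cP$ and $\la P_\nu,P_\nu\ra_\ba=h_\nu(\ba)$.
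\end{Thm}
\pf Let $I$ be the class of $\nu$, and suppose that $\nu\not\preceq\kappa$. Put
\[S_0:=\{\eta\mid\eta\prec\nu\},\qquad S_1:=S_0\cup\{\eta\mid\eta\preceq\kappa\}.\]
For $i=0,1$, the sets $S_i$ and $S_i\cup I$ are saturated and $S_i\cap I=\emptyset$. For $\eta\in I$, let $P^{(i)}_\eta$ be the component of $m_\eta$ orthogonal to $\cP_{S_i}$, so that $P_\eta^{(0)}=P_\eta$. Let $A_i$ be the Gram matrix of the $P_\eta^{(i)}$. By Theorem~\ref{gram},
\[\det A_i=G_{S_i\cup I}/G_{S_i}=\prod_{\eta\in I}h_\eta\qquad(i=0,1).\]
The determinant formula is the case $i=0$, which does not involve $\kappa$.

The matrix $A_1$ is positive definite. The difference $A_0-A_1$ is the Gram matrix of the polynomials $P^{(0)}_\eta-P^{(1)}_\eta$, so it is positive semidefinite. As $\det A_0=\det A_1$, this difference vanishes. Hence $P_\nu=P_\nu^{(1)}$ is orthogonal to $P_\kappa\in\cP_{S_1}$. If $\nu\not\sim\kappa$, then $\nu\not\preceq\kappa$ or $\kappa\not\preceq\nu$, and the proof is complete.\qed

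\begin{rem}
Let $p=3$. By Lemma~\ref{triangular} and Proposition~\ref{contiguous}, the polynomial $P_\nu$ with parameters $\bv$ is an eigenfunction of the $q$-difference operator $D_2D_1$.

Suppose moreover that $M=N$ and $\nu=(\lambda,0)$. Then $P_\nu$ does not involve $y$. Gustafson's integral \cite{G2} states that, for $|\alpha_k|<1$,
\[\frac1{2^NN!}\int\frac{\prod_j(y_j^{\pm2})_\infty\prod_{j<j'}(y_j^{\pm1}y_{j'}^{\pm1})_\infty}{\prod_j\prod_{k=1}^{2N+2}(\alpha_ky_j^{\pm1})_\infty}=\frac{(\alpha_1\cdots\alpha_{2N+2})_\infty}{(q)_\infty^N\prod_{k<k'}(\alpha_k\alpha_{k'})_\infty}.\]
Taking the $\alpha_k$ to be $\tau x_i^{\pm1},d,0$ integrates $y$ out of (\ref{weight}). What remains is a multiple of Koornwinder's weight with $t=\tau^2$ and parameters $a,b,c,\tau d$. So these $P_\nu$ are the general Koornwinder polynomials.
\end{rem}

\subsection{Affine Lie superalgebras}\label{affine}
Let $\LL$ be an affine Lie superalgebra of one of the types in Table~\ref{roots}, with $m,n\geq1$ and with $(m,n)\neq(1,1)$ in the second row; see \cite{vdL}, \cite{KEY}. Since we work at level zero, we replace $\LL$ by its centerless core, with Cartan subalgebra $\fh$. Its non-imaginary roots are $\dot\alpha+k\delta$, where $\dot\alpha$ is an integer combination of the basis $\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$ of $\fh^*$. They have multiplicity one. The table lists the possible values of $k$; its last column refers to $\dot\alpha=\pm\epsilon_i\pm\epsilon_{i'}$, $\pm\delta_j\pm\delta_{j'}$ and $\pm\epsilon_i\pm\delta_j$. The parity of $\dot\alpha+k\delta$ is that of the sum of the $\delta_j$-coordinates of $\dot\alpha$, to which $k$ is added in type $A(2m,2n)^{(4)}$.

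\begin{table}[h]\caption{Values of $k$ for which $\dot\alpha+k\delta$ is a root}\label{roots}
{\footnotesize\begin{tabular}{|l|c|c|c|c|c|}\hline
Type&$\pm\epsilon_i$&$\pm2\epsilon_i$&$\pm\delta_j$&$\pm2\delta_j$&two indices\\\hline
$A(2m,2n-1)^{(2)}$&$\Z$&$2\Z+1$&$\Z$&$2\Z$&$\Z$\\
$A(2m-1,2n-1)^{(2)}$&$\emptyset$&$2\Z+1$&$\emptyset$&$2\Z$&$\Z$\\
$A(2m,2n)^{(4)}$&$\Z$&$4\Z+2$&$\Z$&$4\Z$&$2\Z$\\
$D(m+1,n)^{(2)}$&$\Z$&$\emptyset$&$\Z$&$2\Z$&$2\Z$\\
$B(m,n)^{(1)}$&$\Z$&$\emptyset$&$\Z$&$\Z$&$\Z$\\\hline
\end{tabular}}
\end{table}

In the twisted types put $x_j:=e^{\delta_j}$ and $y_i:=e^{\epsilon_i}$. In type $B(m,n)^{(1)}$ put $x_i:=e^{\epsilon_i}$ and $y_j:=e^{\delta_j}$. We grade $\LL$ by the linear function $\deg$ that is $0$ on the weights of the $x$-variables and $\frac12$ on those of the $y$-variables, with $\deg\delta=1$ or $\frac12$ according as the last column of Table~\ref{roots} is $\Z$ or $2\Z$. Let $\fk$ be the part of degree zero, $\fp_+$ the part of positive degree, and
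\[\fp:=\fk\oplus\fp_+ .\]
The algebra $\fk$ is listed in Table~\ref{parameters}; its Weyl group is $W$. From now on $\tau=\hq$, and $p$ and $\ba$ are as in that table.

\begin{table}[h]\caption{The algebra $\fk$ and the parameters}\label{parameters}
{\footnotesize\begin{tabular}{|l|l|c|l|}\hline
Type&$\fk$&$p$&$(a,b,c,d)$\\\hline
$A(2m,2n-1)^{(2)}$&$\mathfrak{sp}(2m)\oplus\mathfrak{osp}(1|2n)$&3&$(\hq,-\hq,1,-\hq)$\\
$A(2m-1,2n-1)^{(2)}$&$\mathfrak{sp}(2m)\oplus\mathfrak{sp}(2n)$&2&$(\hq,-\hq,\hq,-\hq)$\\
$A(2m,2n)^{(4)}$&$\mathfrak{osp}(1|2m)\oplus\mathfrak{osp}(1|2n)$&2&$(1,-\hq,1,-\hq)$\\
$D(m+1,n)^{(2)}$&$\mathfrak{so}(2m+1)\oplus\mathfrak{osp}(1|2n)$&2&$(1,\hq,-1,-\hq)$\\
$B(m,n)^{(1)}$&$\mathfrak{so}(2m+1)\oplus\mathfrak{sp}(2n)$&3&$(\hq,-\hq,-1,\hq)$\\\hline
\end{tabular}}
\end{table}

\begin{lem}\label{denominator}
We have
\[\Delta_\ba=\prod_{\alpha}(1-q^{\deg\alpha}e^{\dot\alpha})^{\operatorname{sdim}\LL^\alpha},\]
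the product being over the non-imaginary roots $\alpha=\dot\alpha+k\delta$ with $\deg\alpha\geq0$. Theorems~\ref{gram} and~\ref{orth} hold for these parameters, also as identities of power series in $\hq$.
\end{lem}
\pf The roots with two indices of the same kind are even, and each $\dot\alpha$ occurs once in every integer degree. Those with indices of different kinds are odd, and each $\dot\alpha$ occurs once in every degree in $\frac12+\Z$. This gives the factors of (\ref{weight}) in two variables. The factors in one variable follow from Table~\ref{roots} and the identities
\[(t^2;q^2)_\infty=(t,-t)_\infty,\qquad (t^2)_\infty=(t,-t,\hq t,-\hq t)_\infty .\]
For instance, in type $A(2m,2n)^{(4)}$ each $t=x_j^{\pm1},y_i^{\pm1}$ contributes
\[\frac{(t^2;q^2)_\infty(\hq t)_\infty}{(t)_\infty}=\frac{(t^2)_\infty}{(t,-\hq t)_\infty}.\]

At most one parameter attached to each set of variables equals $\pm1$. As $\gamma\to\pm1$, the function $|1-t^2|/|1-\gamma t|$ stays bounded on the unit circle. So $G_S$ is continuous at these parameters, and the form is still positive definite. All the arguments of the symbols $(\cdot)_\infty$ in (\ref{h}) are of the form $\pm q^{k/2}$ with $k\geq1$. Hence Theorem~\ref{gram} holds by continuity, and the proof of Theorem~\ref{orth} applies unchanged. Finally, the entries of the Gram matrices are convergent power series in $\hq$, and $h_\nu\in1+\hq\Z[[\hq]]$. So the coefficients of $P_\nu$ are also power series in $\hq$.\qed

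\section{Derived Weyl modules}
We keep the notation of \S\ref{affine} and regard $\hq$ as a formal variable. Finite dimensional $\fk$-modules are completely reducible. The simple ones with weights in $\Z^{m+n}$ are, up to parity, the modules $V(\nu)$, $\nu\in\Lambda$, with an even highest weight vector. Their supercharacters $v_\nu$ have the form $m_\nu+\sum_{\kappa<\nu}*\,m_\kappa$. If $\Delta_0$ is the value of $\Delta_\ba$ at $q=0$, then
\begin{equation}\label{weyl}
\frac1{|W|}\int v_\nu v_\kappa\,\Delta_0=\delta_{\nu\kappa}.
\end{equation}
These are Weyl's theorems and their analogues for $\mathfrak{osp}(1|2n)$; see \cite{Kac}.

Let $\mathcal C$ be the category of $\frac12\Z^{\geq0}$-graded $\fp$-modules whose homogeneous spaces are finite dimensional $\fk$-modules with weights in $\Z^{m+n}$. We call $\kappa$ a \emph{type} of $X\in\mathcal C$ if $V(\kappa)$, with either parity, occurs in $X$. The graded supercharacter $\sch X$ lies in $\cP[[\hq]]$. For $F\in\cP[[\hq]]$ we write $[F:V(\kappa)]$ for the coefficient of $v_\kappa$ in $F$, and we put $[X:V(\kappa)]:=[\sch X:V(\kappa)]$. The projective cover of $V(\nu)$ is
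\[\mathbb P(\nu):=U(\fp)\otimes_{U(\fk)}V(\nu).\]
Put
\[\varphi:=\prod_{k\geq1}(1-q^{k\deg\delta})^{\operatorname{sdim}\LL^{k\delta}},\qquad (F,G):=\varphi\,\la F,G\ra_\ba .\]
By Lemma~\ref{denominator} and the PBW theorem, $\sch U(\fp_+)$ is the inverse of $\varphi\Delta_\ba/\Delta_0$. The latter is the Euler supercharacter of the Chevalley--Eilenberg complex of $\fp_+$. So (\ref{weyl}) gives
\begin{equation}\label{euler}
(\sch\mathbb P(\nu),v_\kappa)=\delta_{\nu\kappa},\qquad (v_\nu,v_\kappa)=\sum_i(-1)^i[H_i(\fp_+,V(\nu)):V(\kappa)].
\end{equation}
Thus $(\cdot,\cdot)$ is the Euler form of $\mathcal C$.

Let $S$ be saturated and $\nu\in S$. We define a complex $C^S_\bullet(\nu)$ of projective modules, starting with $C_0:=\mathbb P(\nu)$ and $C_{-1}:=0$. Given $C_i\to C_{i-1}$, let $K_i$ be the sum of the $\fk$-isotypic components of its kernel whose types lie outside $S$. Put
\[C_{i+1}:=U(\fp)\otimes_{U(\fk)}K_i,\]
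with its natural map to $C_i$. By construction, all types of the homology lie in $S$, and $H_0$ is the largest quotient of $\mathbb P(\nu)$ with this property.

The space $K_0$ lies in degrees at least $\frac12$. The map $C_{i+1}\to C_i$ is injective in the lowest degree of $K_i$, so $K_{i+1}$ starts in a strictly higher degree than $K_i$. Hence the sums
\[\chi^S_\nu:=\sum_i(-1)^i\sch H_i(C^S_\bullet(\nu))=\sum_i(-1)^i\sch C_i\]
converge. The first expression and (\ref{euler}), applied to the second, give
\begin{equation}\label{dual}
\chi_\nu^S\in\cP_S[[\hq]],\qquad(\chi^S_\nu,v_\kappa)=\delta_{\nu\kappa}\quad(\kappa\in S).
\end{equation}

\begin{deft}
The matrix $([\chi_\nu^S:V(\kappa)])_{\nu,\kappa\in S}$ is the \emph{derived Cartan matrix} of $S$. For $S=\{\kappa\mid\kappa\preceq\nu\}$, the complex $C^S_\bullet(\nu)$ is the \emph{derived Weyl module} of highest weight $\nu$. We denote its Euler supercharacter by $\chi_\nu$. Its zeroth homology is the \emph{global Weyl module} $\mathbb W(\nu)$.
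\end{deft}

\begin{rem}
Let $V$ be a simple zero-level integrable finite weight module over one of the twisted algebras, with $\fh$-weights in $\Z^{m+n}$. By the main theorem of \cite{KEY}, these weights are bounded above by a functional that is nonzero on all $\epsilon_i$ and $\delta_j$. Being $W$-invariant, they are finite in number. So $V$ has a highest $\fh$-weight $\nu$ for the ordering of the variables along any path through all cuts. By the PBW theorem, all types of $V$ are $\preceq\nu$. Hence the $\fp$-submodule generated by a homogeneous highest weight vector is, up to shifts of degree and parity, a quotient of $\mathbb W(\nu)$.
\end{rem}

\begin{Thm}\label{main}
Suppose that $\LL$ is of one of the types in Table~\ref{roots} and that $S$ is saturated.
\begin{itemize}
\item[(i)] We have
\[\det\Big(\sum_i(-1)^i[H_i(\fp_+,V(\nu)):V(\kappa)]\Big)_{\nu,\kappa\in S}=\prod_{\nu\in S}\varphi h_\nu,\]
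and the derived Cartan matrix of $S$ is the inverse of this matrix.
\item[(ii)] {\rm(BGG reciprocity)} For $\kappa\in S$,
\[\chi^S_\kappa=\sum_{\nu\in S}[P_\nu:V(\kappa)]\,\chi_\nu,\qquad \sch\mathbb P(\kappa)=\sum_{\nu\in\Lambda}[P_\nu:V(\kappa)]\,\chi_\nu,\]
where the second sum is the $q$-adic limit of the sums over saturated sets.
\item[(iii)] For each equivalence class $I$, we have
\[\chi_\nu=\sum_{\kappa\in I}[\chi_\nu:V(\kappa)]\,P_\kappa\quad(\nu\in I),\qquad \det\big([\chi_\nu:V(\kappa)]\big)_{\nu,\kappa\in I}=\prod_{\nu\in I}(\varphi h_\nu)^{-1}.\]
\item[(iv)] In types $A(2m,2n-1)^{(2)}$ and $B(m,n)^{(1)}$ we have $\chi_\nu=P_\nu/\big((q)_\infty^{m+n}h_\nu\big)$, where
\begin{align*}
h_\nu={}&\Theta\prod_{r=1}^L\frac1{(qs_r^2)_\infty}\ \prod_{\substack{1\leq r<u\leq L\\u-r\ \rm even}}\frac{(s_u/s_r,\ qs_u/s_r)_\infty}{(qs_rs_u)^2_\infty}\\
&\times\prod_{\substack{1\leq r<u\leq L\\u-r\ \rm odd}}\frac{(\hq s_rs_u,\ q^{3/2}s_rs_u)_\infty}{(\hq s_u/s_r)^2_\infty}.
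\end{align*}
\end{itemize}
\end{Thm}
\pf (i) The bases $\{v_\nu\}$ and $\{m_\nu\}$ of $\cP_S$ differ by a unitriangular matrix. So the determinant formula follows from (\ref{euler}), Theorem~\ref{gram} and Lemma~\ref{denominator}. In particular, $(\cdot,\cdot)$ is nondegenerate on $\cP_S[[\hq]]$. The second assertion is (\ref{dual}).

(iii) Let $\nu\in I$. By (\ref{dual}), $\chi_\nu$ is a combination of the $v_\kappa$ with $\kappa\preceq\nu$, and it is orthogonal to those with $\kappa\prec\nu$. So it is a combination of the $P_\kappa$ with $\kappa\in I$. Each such $P_\kappa$ is $v_\kappa$ plus terms $v_\eta$ with $\eta\prec\nu$. Therefore the coefficient of $P_\kappa$ is $[\chi_\nu:V(\kappa)]$, and
\begin{equation}\label{biorth}
(\chi_\nu,P_\kappa)=\delta_{\nu\kappa}
\end{equation}
for $\kappa\in I$. The matrix of coefficients is thus the inverse of $((P_\nu,P_\kappa))_{\nu,\kappa\in I}$, and Theorem~\ref{orth} gives its determinant.

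(ii) By (iii) and the orthogonality in Theorem~\ref{orth}, the identity (\ref{biorth}) holds for all $\nu,\kappa\in\Lambda$. By (\ref{dual}), we have $(\chi^S_\kappa,P_\nu)=[P_\nu:V(\kappa)]$ for $\nu\in S$. So the two sides of the first identity lie in $\cP_S[[\hq]]$ and have the same pairing with every $P_\nu$, $\nu\in S$. Hence they are equal. If $S$ contains all types of $\mathbb P(\kappa)$ in degrees less than $l$, then every $C_i$ with $i\geq1$ lies in degrees at least $l$. In that case $\chi_\kappa^S\equiv\sch\mathbb P(\kappa)$ modulo $q^l$, which gives the second identity.

(iv) Here $p=3$, so every class has one element. All imaginary root spaces are even of dimension $m+n$, so $\varphi=(q)_\infty^{m+n}$. Thus (iii) gives the formula for $\chi_\nu$. Moreover, $\omega=q^{3/2}$, and $\cT_r$ consists of the points $Z_u$ with $u-r$ odd. For each $r$, the four factors of $E$ with $Q=Z_r$ multiply to
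\[(qs_r,-qs_r,\hq s_r,-\hq s_r)_\infty=(qs_r^2)_\infty .\]
Substituting into (\ref{h}) completes the proof.\qed

\begin{rem}\label{example}
The complexes cannot be replaced by their zeroth homology. Take $B(1,1)^{(1)}$ and $\nu=\delta_1$. Then $P_\nu$ is the monic Askey--Wilson polynomial of degree one in $y$ with parameters $d,\tau x,\tau/x,0$, namely
\[P_\nu=y+y^{-1}-\tau(x+x^{-1})-d(1-\tau^2).\]
Theorem~\ref{main}(iv) gives
\[\chi_{\delta_1}=\frac{v_{\delta_1}-\hq v_{\epsilon_1}+q^{3/2}v_0}{(1-q)(1-q^3)} .\]
In this type, all vectors of degree $\frac32$ in the complex are odd. So the positive coefficient of $q^{3/2}v_0$ forces a nonzero homology group in odd degree.
\end{rem}

\begin{thebibliography}{BBCKL}
\bibitem[AKMS]{AKMS} S. Arthamonov, A. Khoroshkin, I. Makedonskyi and D. Sarafannikov, Double affine Hecke algebras from Lie superalgebras, arXiv:2612.49297.
\bibitem[AMS]{AMS} S. Arthamonov, I. Makedonskyi and D. Sarafannikov, Categorification of the genus two DAHA, arXiv:2608.13278.
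\bibitem[BBCKL]{BBCKL} M. Bennett, A. Berenstein, V. Chari, A. Khoroshkin and S. Loktev, Macdonald polynomials and BGG reciprocity for current algebras, Selecta Math. 20 (2014).
\bibitem[BCM]{BCM} M. Bennett, V. Chari and N. Manning, BGG reciprocity for current algebras, Adv. Math. 231 (2012).
\bibitem[CLS]{CLS} L. Calixto, J. Lemay and A. Savage, Weyl modules for Lie superalgebras, Proc. Amer. Math. Soc. 147 (2019).
\bibitem[C]{C} V. Chari, Integrable representations of affine Lie-algebras, Invent. Math. 85 (1986).
\bibitem[CI]{CI} V. Chari and B. Ion, BGG reciprocity for current algebras, Compos. Math. 151 (2015).
\bibitem[CP]{CP} V. Chari and A. Pressley, Integrable representations of twisted affine Lie algebras, J. Algebra 113 (1988).
\bibitem[vD]{vD} J. F. van Diejen, Self-dual Koornwinder--Macdonald polynomials, Invent. Math. 126 (1996).
\bibitem[EZ]{EZ} S. Eswara Rao and K. Zhao, On integrable representations for toroidal Lie superalgebras, Contemp. Math. 343 (2004).
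\bibitem[FM]{FM} E. Feigin and I. Makedonskyi, Weyl modules for $\mathfrak{osp}(1,2)$ and nonsymmetric Macdonald polynomials, Math. Res. Lett. 24 (2017).
\bibitem[GR]{GR} G. Gasper and M. Rahman, Some systems of multivariable orthogonal Askey--Wilson polynomials, arXiv:math/0410249.
\bibitem[GS]{GS} C. Gruson and V. Serganova, Bernstein--Gelfand--Gelfand reciprocity and indecomposable projective modules for classical algebraic supergroups, Mosc. Math. J. 13 (2013).
\bibitem[G1]{G1} R. A. Gustafson, A generalization of Selberg's beta integral, Bull. Amer. Math. Soc. 22 (1990).
\bibitem[G2]{G2} R. A. Gustafson, Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and Lie algebras, Trans. Amer. Math. Soc. 341 (1994).
\bibitem[Kac]{Kac} V. G. Kac, Representations of classical Lie superalgebras, Lecture Notes in Math. 676, Springer, 1978.
\bibitem[Kh]{Kh} A. Khoroshkin, Highest weight categories and Macdonald polynomials, arXiv:1312.7053.
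\bibitem[KEY]{KEY} H. Kiamehr, S. Eswara Rao and M. Yousofzadeh, Zero-level integrable modules over twisted affine Lie superalgebras, arXiv:2601.22210.
\bibitem[Kn]{Kn} F. Knop, Semisymmetric polynomials and the invariant theory of matrix vector pairs, Represent. Theory 5 (2001).
\bibitem[Ko]{Ko} T. H. Koornwinder, Askey--Wilson polynomials for root systems of type $BC$, Contemp. Math. 138 (1992).
\bibitem[vdL]{vdL} J. W. van de Leur, A classification of contragredient Lie superalgebras of finite growth, Comm. Algebra 17 (1989).
\bibitem[R]{R} E. M. Rains, A difference-integral representation of Koornwinder polynomials, Contemp. Math. 417 (2006).
\bibitem[Sa]{Sa} S. Sahi, Nonsymmetric Koornwinder polynomials and duality, Ann. of Math. 150 (1999).
\bibitem[Sh]{Sh} T. Shoji, Macdonald functions associated to complex reflection groups, J. Algebra 260 (2003).
\bibitem[WZ]{WZ} Y. Wu and R. B. Zhang, Integrable representations of affine $A(m,n)$ and $C(m)$ superalgebras, J. Pure Appl. Algebra 220 (2016).
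\end{thebibliography}
\end{document}
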